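\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\weakc}{\rightharpoonup}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the $\Gamma$-convergence of polyconvex functionals of the $s$-fractional gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bellido, Cueto and Mora-Corral showed that polyconvex functionals of the Riesz fractional gradient $D^s u$, with growth of order $p>n$, are equicoercive and $\Gamma$-converge to the corresponding local functional as $s\nearrow1$. We give a short proof of this theorem under the same hypotheses. It rests on one identity, which writes $D^s u$ as the ordinary gradient of an average of $u$ plus an error of order $1-s$. We apply the classical Morrey inequality to the average, rescale and absorb the error. This gives a H\"older estimate uniform in $s$, so compactness follows from the Arzel\`a--Ascoli theorem. The same identity gives the upper and lower bounds. The proof needs no inverse of $D^s$, no Fourier transform and no prior result on fractional spaces.
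\end{abstract}

\section{Introduction}

Since the work of Bourgain, Brezis and Mironescu \cite{BBM} on the Gagliardo seminorm, many fractional energies have been shown to become local when their order $s$ tends to $1$. In vector variational problems the energy depends on a whole matrix of derivatives, and the natural fractional substitute for that matrix is the Riesz $s$-fractional gradient. For $u\in C_c^\infty(\Rn,\Rn)$ and $0<s<1$ it is
\begin{equation}\label{eq:Ds}
D^s u(x)=c_{n,s}\int_{\Rn}\frac{u(x)-u(y)}{|x-y|^{n+s}}\otimes\frac{x-y}{|x-y|}\,dy,
\qquad
c_{n,s}=\frac{2^s\,\Gamma\left(\frac{n+s+1}{2}\right)}{\pi^{n/2}\,\Gamma\left(\frac{1-s}{2}\right)} .
\end{equation}
Shieh and Spector \cite{ShS15,ShS18} developed the theory of the associated spaces $H^{s,p}$, and \v{S}ilhav\'y \cite{Sil} characterized $D^s$ by its invariance properties.

Bellido, Cueto and Mora-Corral \cite{BCM21} studied the functionals
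\begin{equation}\label{eq:I}
\I_s(u)=\int_{\Rn}W(x,u,D^su)\,dx,\qquad \I(u)=\int_{\Rn}W(x,u,Du)\,dx
\end{equation}
with $W$ polyconvex and of growth $p>n$, and with $u$ prescribed outside a bounded open set. Their main result \cite[Th.\ 6.2]{BCM21} says that sequences of bounded energy are precompact in $L^p$ and that $\I_s$ $\Gamma$-converges to $\I$ as $s\nearrow1$. Their proof of compactness combines the fractional fundamental theorem of calculus, a Poincar\'e inequality uniform in $s$, a uniform comparison between fractional gradients of different orders and the compact embeddings of Bessel spaces. Their lower bound uses the fractional Piola identity of \cite{BCM20}, and their upper bound uses the Fourier transform.

Later work simplified the lower bound. Kreisbeck and Sch\"onberger \cite{KS} exploited the fact that $D^su$ is the ordinary gradient of another function in order to import classical semicontinuity theorems. The work closest to ours is that of Cueto, Kreisbeck and Sch\"onberger \cite{CKS}, who used this translation to pass to the limit in $s$ for quasiconvex functionals of finite-horizon gradients; see also \cite{CuSi}. Compactness does not come with the translation, since it requires a way back from the auxiliary function to $u$. In \cite{CKS} the way back is an inverse operator, which is controlled uniformly in $s$ through the Mihlin--H\"ormander theorem. The recent paper \cite{ACFS}, on linear growth, compares $D^s$ with a fractional gradient of fixed lower order, as \cite{BCM21} does.

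In this paper we show that nothing has to be inverted. Cutting the integral \eqref{eq:Ds} at $|x-y|=1$ gives
\begin{equation}\label{eq:intro}
D^su=D(Q_s*u)+T_s*u ,
\end{equation}
where $Q_s$ is an approximate identity and $T_s$ is small. Both $Q_s*u-(\int Q_s)\,u$ and $T_s*u$ are bounded by $C(1-s)[u]$, where $[u]$ is the H\"older seminorm of exponent $s-n/p$. Morrey's inequality for $Q_s*u$ and a change of scale then give
\[
[u]\le C\|D^su\|_p+C(1-s)[u] ,
\]
and the last term is absorbed when $s$ is close to $1$. This estimate replaces the whole chain of results behind the compactness theorem of \cite{BCM21}. The two $\Gamma$-convergence inequalities also follow from \eqref{eq:intro}. Apart from basic real and functional analysis, we quote only three textbook facts about ordinary gradients and polyconvex functions, stated in Section \ref{se:classical}.

Several ingredients are known, although we prove them here. Identity \eqref{eq:intro} is a sharp cut-off version of formulas in \cite{BCM23,CKS}, and its use for the lower bound follows the idea of \cite{KS,CKS}. The convergence $D^su\to Du$ is due to \cite{BCM21,CS}, and the fractional Morrey inequality for fixed $s$ to \cite{ShS15}. The use of Mazur's lemma in Section \ref{se:Gamma} is classical \cite[Ch.\ VIII]{ET}. Smoothing, scaling and absorbing a H\"older seminorm are familiar from Schauder theory \cite{Tru,Sim}. What is new, to our knowledge, is their use with $1-s$ as the small parameter, which removes the fractional theory from the proof. We do not revisit the complementary semicontinuity and convex results of \cite{BCM21} for $p\le n$.

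The paper is arranged as follows. Section \ref{se:prelim} fixes the notation and proves \eqref{eq:intro}. Section \ref{se:local} passes to the limit in that identity. Section \ref{se:compact} contains the H\"older estimate (Proposition \ref{pr:Morrey}) and compactness, and Section \ref{se:minors} treats the minors. The $\Gamma$-convergence theorem is stated and proved in Section \ref{se:Gamma} (Theorem \ref{th:main}).

\section{Preliminaries}\label{se:prelim}

\subsection{Function spaces}

Throughout, $0<s<1<p<\infty$, the set $\Omega\subset\Rn$ is open and bounded, and $\omega_n$ is the volume of the unit ball. Integrals and function spaces are over $\Rn$ unless another domain is shown. We omit target spaces, and $\|\cdot\|_p$ is the norm of $L^p$.

As in \cite{BCM21}, a function $u\in L^p$ belongs to $H^{s,p}$ if there are $\varphi_j\in C_c^\infty$ such that $\varphi_j\to u$ in $L^p$ and $D^s\varphi_j$ converges in $L^p$. The limit is called $D^su$, and the norm of $H^{s,p}$ is $\|u\|_p+\|D^su\|_p$. The closures of $C_c^\infty(\Omega)$ in $H^{s,p}$ and in $W^{1,p}$ are denoted by $H_0^{s,p}(\Omega)$ and $W_0^{1,p}(\Omega)$. For $g\in W^{1,p}$ we put
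\[
H_g^{s,p}(\Omega)=g+H_0^{s,p}(\Omega),\qquad W_g^{1,p}(\Omega)=g+W_0^{1,p}(\Omega).
\]

\subsection{Splitting the fractional gradient}

All we need to know about the constant in \eqref{eq:Ds} is that
\[
m_s:=\frac{\omega_n\,c_{n,s}}{1-s}
=\frac{2^{s-1}\,\Gamma\left(\frac{n+s+1}{2}\right)}{\Gamma\left(\frac n2+1\right)\Gamma\left(\frac{3-s}{2}\right)}\to1
\qquad\text{as } s\nearrow1 .
\]
Define the kernels
\[
Q_s(z)=c_{n,s}\int_0^1\frac{\chi_{B(0,r)}(z)}{r^{n+s}}\,dr,
\qquad
T_s(z)=-c_{n,s}\,\frac{z}{|z|^{n+s+1}}\,\chi_{\{|z|>1\}}(z) .
\]
Then $Q_s\ge0$ and $T_s$ is odd. Integration in polar coordinates gives $\int Q_s=m_s$ and, for $0\le\theta<s$,
\begin{equation}\label{eq:moments}
\int|z|^\theta\,Q_s(z)\,dz\le\frac{m_s(1-s)}{1-s+\theta},
\qquad
\int|z|^\theta\,|T_s(z)|\,dz=\frac{n\,m_s(1-s)}{s-\theta} .
\end{equation}
We write $T_s*u(x)=\int u(x-z)\otimes T_s(z)\,dz$.

\begin{lemma}\label{le:split}
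If $u\in H^{s,p}$, then $Q_s*u\in W^{1,p}$ and
\begin{equation}\label{eq:split}
D^su=D(Q_s*u)+T_s*u .
\end{equation}
Moreover, $W^{1,p}\subset H^{s,p}$ and $W_g^{1,p}(\Omega)\subset H_g^{s,p}(\Omega)$ for every $g\in W^{1,p}$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty$. Since $T_s$ is odd and integrable, the region $|x-y|>1$ contributes $T_s*u(x)$ to \eqref{eq:Ds}. By polar coordinates and the divergence theorem, the region $|x-y|<1$ contributes
\[
c_{n,s}\int_0^1\frac{1}{r^{n+s}}\int_{\partial B(x,r)}(u(y)-u(x))\otimes\nu(y)\,dS(y)\,dr
=c_{n,s}\int_0^1\frac{1}{r^{n+s}}\int_{B(x,r)}Du\,dy\,dr ,
\]
where $\nu$ is the outer normal. This equals $Q_s*Du(x)$, so \eqref{eq:split} holds for smooth $u$. Convolutions with $Q_s$ and $T_s$ are bounded on $L^p$, so the identity extends to $H^{s,p}$ by approximation. In particular, $D^su$ does not depend on the approximating sequence. Finally, $\|D^su\|_p\le m_s\|Du\|_p+\|T_s\|_1\|u\|_p$ for $u\in C_c^\infty$, which gives both inclusions.
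\end{proof}

\subsection{Three classical facts}\label{se:classical}

Let $\vec\mu(F)\in\R^\tau$ be the list of all minors of orders $1,\dots,n$ of $F\in\Rnn$. A function on $\Rnn$ is \emph{polyconvex} if it equals $\Phi\circ\vec\mu$ for some convex $\Phi:\R^\tau\to\R\cup\{\infty\}$. We will use the following results.

\begin{enumerate}[(A)]
\item \emph{Morrey's inequality} \cite[Sect.\ 5.6.2]{Evans}. If $p>n$, $v\in C^1$ and $|x-y|=1$, then
\[
|v(x)-v(y)|\le C(n,p)\,\|Dv\|_{L^p(B(x,2))} .
\]

\item \emph{Weak continuity of minors} \cite[Th.\ 8.20]{Dac}. If $p>n$, $B$ is a ball and $v_j\weakc v$ in $W^{1,p}(B)$, then $\mu(Dv_j)\weakc\mu(Dv)$ in $L^{p/k}(B)$ for every minor $\mu$ of order $k$.

\item \emph{Finite polyconvex functions} \cite[Ths.\ 5.3 and 5.6]{Dac}. A polyconvex $W_0:\Rnn\to\R$ is continuous. For each $F_0\in\Rnn$ there is an affine $L:\R^\tau\to\R$ such that $W_0\ge L\circ\vec\mu$ everywhere, with equality at $F_0$.
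\end{enumerate}

\section{Localization}\label{se:local}

We now let $s\nearrow1$ in \eqref{eq:split}, first for a fixed function and then along a sequence.

\begin{proposition}\label{pr:local}
The following statements hold.
\begin{enumerate}[a)]
\item If $u\in W^{1,p}$, then $D^su\to Du$ in $L^p$ as $s\nearrow1$.
\item Let $s_j\nearrow1$ and $u_j\in H^{s_j,p}$. Suppose that $u_j\to u$ in $L^p$ and that $\{D^{s_j}u_j\}$ is bounded in $L^p$. Then $u\in W^{1,p}$, and the functions $v_j=Q_{s_j}*u_j$ satisfy
\[
v_j\weakc u\ \text{ in } W^{1,p},\qquad D^{s_j}u_j-Dv_j\to0\ \text{ in } L^p .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:moments} with $\theta=0$, we have $\|T_s\|_1\to0$. By \eqref{eq:moments} with $\theta=\frac12$, the probability densities $Q_s/m_s$ concentrate at the origin, so $Q_s*f\to f$ in $L^p$ for every $f\in L^p$. Part a) follows, because $D^su=Q_s*Du+T_s*u$.

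In b) we have
\[
\|v_j-u\|_p\le m_{s_j}\|u_j-u\|_p+\|Q_{s_j}*u-u\|_p\to0,
\qquad
\|D^{s_j}u_j-Dv_j\|_p\le\|T_{s_j}\|_1\|u_j\|_p\to0 .
\]
Thus $\{v_j\}$ is bounded in $W^{1,p}$ and tends to $u$ in $L^p$. As $p>1$, it follows that $u\in W^{1,p}$ and $v_j\weakc u$ in $W^{1,p}$.
\end{proof}

\section{Compactness}\label{se:compact}

The next estimate is the central step of the paper.

\begin{proposition}\label{pr:Morrey}
Let $p>n$. There are $s_0\in(\frac np,1)$ and $C>0$, depending only on $n$ and $p$, such that for all $s\in[s_0,1)$, $u\in C_c^\infty$ and $x,y\in\Rn$,
\[
|u(x)-u(y)|\le C\,|x-y|^{s-\frac np}\,\|D^su\|_p .
\]
\end{proposition}

\begin{proof}
Take $s>\frac np$ so close to $1$ that $\frac12\le m_s\le2$. Constants below depend only on $n$ and $p$. Set
\[
\theta=s-\frac np,\qquad [u]=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\theta}<\infty,\qquad v=Q_s*u .
\]
For this $\theta$, the denominators in \eqref{eq:moments} are $1-\frac np$ and $\frac np$. Since $\int Q_s=m_s$ and $\int T_s=0$, we obtain
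\begin{equation}\label{eq:errors}
|v(x)-m_su(x)|+|T_s*u(x)|\le\int|u(x-z)-u(x)|\,\big(Q_s(z)+|T_s(z)|\big)\,dz\le C(1-s)[u]
\end{equation}
for every $x$. If $|x-y|=1$, then (A), \eqref{eq:split} and \eqref{eq:errors} give
\[
|v(x)-v(y)|\le C\|D^su-T_s*u\|_{L^p(B(x,2))}\le C\big(\|D^su\|_p+(1-s)[u]\big).
\]
Using \eqref{eq:errors} again to replace $v$ with $m_su$, we find
\begin{equation}\label{eq:unit}
|u(x)-u(y)|\le C_0\big(\|D^su\|_p+(1-s)[u]\big)\qquad\text{whenever } |x-y|=1 .
\end{equation}

Now let $x\ne y$ be arbitrary, and put $\lambda=|x-y|$ and $u_\lambda=u(\lambda\,\cdot)$. A change of variables in \eqref{eq:Ds} shows that $D^su_\lambda=\lambda^s(D^su)(\lambda\,\cdot)$. Hence $\|D^su_\lambda\|_p=\lambda^\theta\|D^su\|_p$, and also $[u_\lambda]=\lambda^\theta[u]$. Apply \eqref{eq:unit} to $u_\lambda$ at the points $x/\lambda$ and $y/\lambda$, divide by $\lambda^\theta$ and take the supremum. The result is
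\[
[u]\le C_0\|D^su\|_p+C_0(1-s)[u] .
\]
Therefore $[u]\le2C_0\|D^su\|_p$ as soon as $C_0(1-s)\le\frac12$.
\end{proof}

\begin{theorem}\label{th:compact}
Let $p>n$, $g\in W^{1,p}$ and $s_j\nearrow1$. If $u_j\in H_g^{s_j,p}(\Omega)$ and $\{D^{s_j}u_j\}$ is bounded in $L^p$, then a subsequence of $\{u_j\}$ converges in $L^p$ to some $u\in W_g^{1,p}(\Omega)$.
\end{theorem}

\begin{proof}
Choose $\varphi_j\in C_c^\infty(\Omega)$ with $\|u_j-g-\varphi_j\|_{H^{s_j,p}}\le1/j$. By Proposition \ref{pr:local}\,a) applied to $g$, the sequence $\{D^{s_j}\varphi_j\}$ is bounded in $L^p$. By Proposition \ref{pr:Morrey}, the $\varphi_j$ are equicontinuous. They vanish outside the bounded set $\Omega$, so they are also uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous function $w$ that vanishes at every point of $\Omega^c$. Along it $u_j\to u:=g+w$ in $L^p$, and $w\in W^{1,p}$ by Proposition \ref{pr:local}\,b).

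For each component $w_i$ and each $\varepsilon>0$, the truncation $\sgn(w_i)(|w_i|-\varepsilon)^+$ has compact support in $\Omega$, so it lies in $W_0^{1,p}(\Omega)$. It tends to $w_i$ in $W^{1,p}$ as $\varepsilon\to0$. Hence $w\in W_0^{1,p}(\Omega)$.
\end{proof}

\begin{remark}
Although we do not need it, the absorption argument gives compactness in $L^p$ for every $p\in(1,\infty)$. Replace $[u]$ with $N(u)=\sup_{h\ne0}|h|^{-1/2}\|u(\cdot+h)-u\|_p$, take $L^p$ norms in \eqref{eq:errors}, and use $\|v(\cdot+h)-v\|_p\le|h|\,\|Dv\|_p$ in place of (A). After scaling, for $s$ close to $1$ and all $h$,
\[
\|u(\cdot+h)-u\|_p\le C|h|^s\|D^su\|_p+C(1-s)|h|^{1/2}N(u).
\]
If $u\in C_c^\infty(\Omega)$, the left side equals $2^{1/p}\|u\|_p$ for $|h|\ge d:=\diam\Omega$, so only $|h|\le d$ matters in $N(u)$. Absorption gives $d^{-1/2}\|u\|_p\le N(u)\le Cd^{\,s-1/2}\|D^su\|_p$, and the Kolmogorov--Riesz theorem applies.
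\end{remark}

\section{Weak continuity of the minors}\label{se:minors}

By Proposition \ref{pr:local}\,b), the fractional gradients are close in $L^p$ to ordinary gradients, so their minors behave in the classical way.

\begin{proposition}\label{pr:minors}
Let $p>n$, and let $s_j$, $u_j$ and $u$ be as in Proposition \ref{pr:local}\,b). Then $\mu(D^{s_j}u_j)\weakc\mu(Du)$ in $L^{p/k}$ for every minor $\mu$ of order $k\le n$.
\end{proposition}

\begin{proof}
By (B), $\mu(Dv_j)\weakc\mu(Du)$ in $L^{p/k}$ on every ball. The convergence holds on $\Rn$ because the sequence is bounded in $L^{p/k}$ and $p/k>1$. The inequality $|\mu(F)-\mu(G)|\le C(|F|+|G|)^{k-1}|F-G|$ and H\"older's inequality give
\[
\|\mu(D^{s_j}u_j)-\mu(Dv_j)\|_{p/k}\le C\,\|D^{s_j}u_j-Dv_j\|_p\to0 . \qedhere
\]
\end{proof}

\section[Gamma-convergence]{$\Gamma$-convergence}\label{se:Gamma}

Let $p>n$. Our assumptions on $W:\Rn\times\Rn\times\Rnn\to\R\cup\{\infty\}$ are those of \cite[Th.\ 6.2]{BCM21}.
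\begin{enumerate}[({W}1)]
\item $W$ is measurable for the product of the Lebesgue $\sigma$-algebra in $x$ and the Borel $\sigma$-algebra in $(y,F)$.
\item For a.e.\ $x$, the function $W(x,\cdot,\cdot)$ is lower semicontinuous and $W(x,y,\cdot)$ is polyconvex for all $y$.
\item There are $c>0$ and $a\in L^1$ with $W(x,y,F)\ge a(x)+c|F|^p$ for a.e.\ $x$ and all $y,F$.
\item For each $R>0$ there are $c_R>0$ and $a_R\in L^1$ with $W(x,y,F)\le a_R(x)+c_R|F|^p$ for a.e.\ $x$, all $|y|\le R$ and all $F$.
\end{enumerate}
The functionals $\I_s$ and $\I$ are given by \eqref{eq:I} on $H^{s,p}$ and $W^{1,p}$, respectively, and equal $\infty$ on the rest of $L^p$. Subtracting $a$ from $W$ shifts all of them by the same constant, so in the proofs we take $a=0$.

We begin with the lower bound. Since $W$ is only lower semicontinuous in $y$, we give the semicontinuity argument in full.

\begin{proposition}\label{pr:liminf}
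Assume $p>n$ and \textup{(W1)--(W4)}. If $u_s\to u$ in $L^p$ as $s\nearrow1$, then $\I(u)\le\liminf_{s\nearrow1}\I_s(u_s)$.
\end{proposition}

\begin{proof}
We may suppose that the lower limit $\ell$ is finite. Choose $s_j\nearrow1$ such that $u_j:=u_{s_j}$ has finite energy, $\I_{s_j}(u_j)\to\ell$ and $u_j\to u$ a.e. By (W3), $F_j:=D^{s_j}u_j$ is bounded in $L^p$. By Propositions \ref{pr:local} and \ref{pr:minors}, $u\in W^{1,p}$ and $\vec\mu(F_j)\weakc\vec\mu(Du)$ in a product of spaces $L^{p/k}$. Mazur's lemma gives finite convex combinations
\[
\xi_j=\sum_{i\ge j}\lambda_{ji}\,\vec\mu(F_i)
\]
within distance $2^{-j}$ of $\vec\mu(Du)$ in that product, so $\xi_j\to\vec\mu(Du)$ a.e. The functions
\[
f_j(x)=\sum_{i\ge j}\lambda_{ji}\,W(x,u_i(x),F_i(x))
\]
are nonnegative and satisfy $\int f_j\to\ell$. By Fatou's lemma, it suffices to show that
\begin{equation}\label{eq:pointwise}
\liminf_{j\to\infty}f_j(x)\ge W(x,u(x),Du(x))\qquad\text{for a.e. } x .
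\end{equation}

Fix an $x$ at which both pointwise convergences and (W2)--(W3) hold, and at which $W(x,u(x),\cdot)$ is finite. By (W4), almost every $x$ qualifies. By (C), there is an affine $L$ such that $W(x,u(x),\cdot)\ge L\circ\vec\mu$, with equality at $Du(x)$. Let $\varepsilon>0$. We claim that
\begin{equation}\label{eq:support}
W(x,y,F)\ge L(\vec\mu(F))-\varepsilon\qquad\text{for all } F \text{ and all } y \text{ in a neighbourhood of } u(x).
\end{equation}
Indeed, $L\circ\vec\mu$ is a polynomial of degree at most $n<p$. By (W3), there is $\rho>0$ such that the inequality holds for all $y$ when $|F|>\rho$. The lower semicontinuous function $(y,F)\mapsto W(x,y,F)-L(\vec\mu(F))$ is nonnegative on the compact set $\{u(x)\}\times\{|F|\le\rho\}$, so it exceeds $-\varepsilon$ on a neighbourhood of that set. This proves \eqref{eq:support}.

Since $u_i(x)\to u(x)$ and $L$ is affine, \eqref{eq:support} gives $f_j(x)\ge L(\xi_j(x))-\varepsilon$ for large $j$. The right side tends to $W(x,u(x),Du(x))-\varepsilon$, and \eqref{eq:pointwise} follows.
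\end{proof}

We can now prove the theorem of Bellido, Cueto and Mora-Corral.

\begin{theorem}\label{th:main}
Let $p>n$, let $\Omega\subset\Rn$ be open and bounded, let $g\in W^{1,p}(\Rn,\Rn)$, and assume \textup{(W1)--(W4)}.
\begin{enumerate}[i)]
\item If $u_s\in H_g^{s,p}(\Omega)$ for $s\in(0,1)$ and $\liminf_{s\nearrow1}\I_s(u_s)<\infty$, then $u_{s_j}\to u$ in $L^p$ for some increasing sequence $s_j\to1$ and some $u\in W_g^{1,p}(\Omega)$.
\item If $u_s\to u$ in $L^p$ as $s\nearrow1$, then $\I(u)\le\liminf_{s\nearrow1}\I_s(u_s)$.
\item If $u\in W^{1,p}$, then $\lim_{s\nearrow1}\I_s(u)=\I(u)$. If $u\in W_g^{1,p}(\Omega)$, the constant recovery family $u_s=u$ lies in $H_g^{s,p}(\Omega)$ for every $s$.
\end{enumerate}
In particular, $\I_s$ $\Gamma$-converges to $\I$ in $L^p$ as $s\nearrow1$, and the same is true of their restrictions to $H_g^{s,p}(\Omega)$ and $W_g^{1,p}(\Omega)$, extended by $\infty$.
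\end{theorem}

\begin{proof}
For i), choose $s_j\nearrow1$ along which the energies are bounded. By (W3), $\{D^{s_j}u_{s_j}\}$ is bounded in $L^p$, and Theorem \ref{th:compact} applies. Statement ii) is Proposition \ref{pr:liminf}.

For iii), the inclusions $u\in H^{s,p}$ and $u\in H_g^{s,p}(\Omega)$ come from Lemma \ref{le:split}. By Proposition \ref{pr:local}\,a), every sequence $s_j\nearrow1$ has a subsequence along which $D^{s_j}u\to Du$ a.e.\ and $|D^{s_j}u|\le G$ for some $G\in L^p$. As $p>n$, we have $|u|\le R$ for some $R$, and hence
\[
0\le W(x,u,D^{s_j}u)\le a_R+c_RG^p .
\]
By (C), $W(x,u(x),\cdot)$ is continuous for a.e.\ $x$, so dominated convergence gives $\I_{s_j}(u)\to\I(u)$ along the subsequence. Since the original sequence was arbitrary, $\I_s(u)\to\I(u)$.

The $\Gamma$-convergence follows from ii) and iii). For the restricted functionals one also uses i), which shows that a limit with finite lower limit of energies belongs to $W_g^{1,p}(\Omega)$.
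\end{proof}

\end{document}
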